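\documentclass[10pt,a4paper]{amsart}

\usepackage{amsfonts}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{times}

\swapnumbers
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem*{problem}{Problem}

\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\renewcommand{\theenumi}{\roman{enumi}}

\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\diag}{diag}

\def\rk{\mathrm{rk}}
\def\cG{\mathcal{G}}
\def\cO{\mathcal{O}}
\def\cX{\mathcal{X}}
\def\cY{\mathcal{Y}}
\def\Mo{\mathfrak{Mo}}
\def\Z{\mathbb{Z}}
\def\G{\mathbb{G}}
\def\F{\mathbb{F}}
\def\A{\mathbb{A}}
\def\Fun{{\F_1}}
\def\Ga{\mathbb{G}_a}
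\def\Gm{\mathbb{G}_m}

\title[Split reductive groups over $\F_1$]{A short construction of split reductive groups\\ over the field with one element}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Following a suggestion of Tits, Lorscheid proved that every split reductive group has a model over $\F_1$ whose group of $\F_1$-points is the Weyl group, and that the model can be chosen canonical when the Weyl group lifts. We derive both statements from one observation: a morphism between split tori over $\Z$ consists of monomials with signs, and deleting the signs respects composition and products. Applied to the group law of the normalizer of a maximal torus, this yields a model for each choice of representatives of the Weyl group. The model is canonical exactly when there was no sign to delete.
\end{abstract}

\maketitle

\section*{Introduction}

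\noindent
In \cite{Tits57}, Tits proposed to regard a Weyl group as a Chevalley group over a field of characteristic one, now written $\F_1$. Let $G$ be a split reductive group over $\Z$, let $T\simeq\Gm^r$ be a split maximal torus with normalizer $N$, and let $W=N(\Z)/T(\Z)$. The numerical evidence for the proposal is that $\#G(\F_q)/(q-1)^r$ is a polynomial in $q$ with value $\#W$ at $q=1$.

The difficulty with the group law is visible in $\SL(2)$. Put $h(t)=\diag(t,t^{-1})$ and $n=\bigl(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\bigr)$. The multiplication of $N=T\amalg nT$ reads
\begin{equation}\label{sl2}
\begin{aligned}
 h(t)\cdot h(u)&=h(tu), &\qquad h(t)\cdot nh(u)&=nh(t^{-1}u),\\
 nh(t)\cdot h(u)&=nh(tu), &\qquad nh(t)\cdot nh(u)&=h(-t^{-1}u).
\end{aligned}
\end{equation}
The minus sign has no meaning over $\F_1$, and it prevents $W$ from lifting to a subgroup of $N(\Z)$.

Connes and Consani keep such signs. Using the extended Weyl group of \cite{Tits66}, they define Chevalley groups over $\F_{1^2}$, as schemes but not as groups (\cite{CC08}, \cite[Thm.\ 4.8]{CC09}). L\'opez Pe\~na and Lorscheid obtain the underlying variety over $\F_1$ from a decomposition into tori (\cite{LL09}). To include the group law, Lorscheid introduces in \cite{L09} two classes of morphisms between the $\F_1$-schemes of \cite{CC09}. Rational points are strong morphisms, group laws are weak morphisms, and a model is called canonical if its group law is strong. In this language, Tits' proposal takes the following form.

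\begin{problem}
 Find a model $\cG$ of $G$ over $\F_1$ and an isomorphism of groups $W\simeq\cG(\F_1)$ such that the map $\sigma:W\to G(\Z)$ given by base extension picks an element of each coset. If a homomorphism $\sigma':W\to N(\Z)$ splits the projection to $W$, find a canonical model with $\sigma=\sigma'$.
\end{problem}

The main theorem of Lorscheid's paper, \cite[Thm.\ 7.9]{L09}, states that this is always possible. Its proof refines the Bruhat cells into tori and then assembles a substitute for $N$ from pieces: it constructs models of constant groups and of split tori, and joins them by means of semidirect products in categories with finite products. For the first assertion, an arbitrary action of $W$ on the torus is used. For the second, the conjugation action is descended through the group-like elements of a Hopf algebra. We know of no other proof. The survey \cite{LL11} reviews the same construction, and the later theories of Tits-Weyl models (\cite{L12}) and of crowds (\cite{LT23}) prove different statements in different categories.

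We obtain the group law directly from that of $N$, by deleting the signs in formulas such as \eqref{sl2}. This operation is a functor that preserves products, so it turns the group axioms for $N$ into group axioms over $\F_1$. The separate models of $W$ and $T$, the semidirect products, the descent of the action and the distinction of two cases all become unnecessary. In fact, the action of $W$ on $T$ does not occur in the proof.

We cite two classical facts on reductive groups, both of which are also taken as known in \cite{L09}: $N$ is a disjoint union of translates of $T$, and $G(k)$ has a Bruhat normal form for every field $k$. From \cite{L09} we take the definitions and the idea that $N$ should be the part of lowest rank, which goes back to \cite{CC08}, but none of the results. The use of whole Bruhat cells in place of tori follows \cite{CC08} and \cite{CC09}, and deleting signs can be thought of as putting $-1=1$ in their construction over $\F_{1^2}$. The description of the units of a Laurent polynomial ring is classical (\cite{Higman40}).

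Section \ref{schemes} contains the definitions. In section \ref{signs}, we construct the functor that deletes signs. In section \ref{groups}, we apply it to group laws and prove Lorscheid's theorem as Theorem \ref{main}.

\section{Schemes over $\F_1$ and their morphisms}
\label{schemes}

\noindent
This section recalls from \cite{CC09} and \cite{L09} the notions that enter the statement of the theorem.

Monoids are commutative and have $0$ and $1$. An \emph{$\Mo$-scheme} is a space with a sheaf of monoids that is locally the prime spectrum $\Spec_\Mo M$ of a monoid, cf.\ \cite{Deitmar05}. The base extension $\tilde X\mapsto\tilde X_\Z$ replaces $M$ by its monoid ring, with the two zeros identified. It preserves finite products and disjoint unions. We write $\A^d_\Mo$ for the spectrum of the monoid consisting of $0$ and the monomials in $z_1,\dotsc,z_d$, and $\G^r_{m,\Mo}$ for the spectrum of the monoid consisting of $0$ and the Laurent monomials $t^a=t_1^{a_1}\dotsm t_r^{a_r}$ with $a\in\Z^r$. Their base extensions are $\A^d$ and $\Gm^r$. The space $\G^r_{m,\Mo}$ has one point, and a morphism $\G^r_{m,\Mo}\to\G^l_{m,\Mo}$ is an $l$-tuple of Laurent monomials. The terminal object is $\ast_\Mo=\G^0_{m,\Mo}$.

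An \emph{$\F_1$-scheme} $\cX=(\tilde X,X,e_X)$ consists of an $\Mo$-scheme $\tilde X$, a scheme $X$ locally of finite type over $\Z$, and a morphism $e_X:\tilde X_\Z\to X$ that is bijective on $k$-points for every field $k$. The \emph{rank} of $x\in\tilde X$ is the rank of the unit group $\cO_x^\times$ of the stalk. The \emph{rank space} is
$$ \tilde X^\rk \ = \ \coprod_{x\text{ of minimal rank}}\Spec_\Mo\bigl(\{0\}\cup\cO_x^\times\bigr). $$
It maps to $\tilde X$ by sending the non-units of $\cO_x$ to $0$. We also write $e_X$ for the resulting morphism $\tilde X^\rk_\Z\to X$, and $e_X(x)$ for the image of the summand indexed by $x$.

\begin{ex}\label{cell}
 The points of $\G^r_{m,\Mo}\times\A^d_\Mo$ are the prime ideals $(z_i)_{i\in I}$ for $I\subset\{1,\dotsc,d\}$. The units at such a point are the Laurent monomials in $t_1,\dotsc,t_r$ and the $z_j$ with $j\notin I$, so the rank is $r+d-\#I$. Hence the rank space is $\G^r_{m,\Mo}\times\{0\}$.
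\end{ex}

\begin{df}
 Let $\cX$ and $\cY$ be $\F_1$-schemes. Consider a pair $(\tilde f,f)$ of a morphism $\tilde f:\tilde X^\rk\to\tilde Y^\rk$ of $\Mo$-schemes and a morphism $f:X\to Y$ of schemes. It is a \emph{strong morphism} if $f\circ e_X=e_Y\circ\tilde f_\Z$. It is a \emph{weak morphism} if $f$ maps $e_X(x)$ into $e_Y(\tilde f(x))$ for all $x\in\tilde X^\rk$.
\end{df}

The last condition spells out the diagram in \cite[Def.\ 5.4]{L09}. Pairs are composed entry by entry, and \emph{base extension} sends $\cX$ to $X$ and $(\tilde f,f)$ to $f$. A point of $\tilde X\times\tilde Y$ is a pair $(x,y)$ and has unit group $\cO_x^\times\times\cO_y^\times$, so rank spaces commute with products. Thus, for both classes of morphisms, the product is $(\tilde X\times\tilde Y,X\times Y,e_X\times e_Y)$ and the terminal object is $\ast_\Fun=(\ast_\Mo,\Spec\Z,\id)$.

The set $\cX(\F_1)$ consists of the strong morphisms $(\tilde p,p):\ast_\Fun\to\cX$. Here $p=e_X\circ\tilde p_\Z$ is determined by $\tilde p$, and for each $x\in\tilde X^\rk$ there is exactly one morphism of monoids $\{0\}\cup\cO_x^\times\to\{0,1\}$, which sends all units to $1$. So $\cX(\F_1)$ is the set of points of $\tilde X^\rk$.

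\begin{df}
 A \emph{model over $\F_1$} of a group scheme $G$ is a group object $\cG$ in the category of $\F_1$-schemes and weak morphisms whose base extension is $G$, as a group scheme. If $\mu=(\tilde m,m)$ is its group law, then $\cG(\F_1)$ is a group under the map induced by $\tilde m$. The model is \emph{canonical} if $\mu$ is strong.
\end{df}

\section{Deleting signs}
\label{signs}

\noindent
By a \emph{union of tori} we mean a disjoint union $A$ of $\Mo$-schemes of the form $\G^r_{m,\Mo}$. This class is closed under finite products. The points $x$ of $A$ correspond to the connected components $A_x=\Gm^r$ of $A_\Z$, and we call $1_x=(1,\dotsc,1)\in A_x(\Z)$ the \emph{base point} of $A_x$.

\begin{lemma}\label{delete}
 To every morphism of schemes $f:A_\Z\to B_\Z$, where $A$ and $B$ are unions of tori, one can attach a morphism of $\Mo$-schemes $|f|:A\to B$ with the following properties.
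 \begin{enumerate}
  \item\label{d1} We have $|g\circ f|=|g|\circ|f|$ and $|(f,f')|=(|f|,|f'|)$, and $|\varphi_\Z|=\varphi$ for every morphism $\varphi:A\to B$.
  \item\label{d2} The morphism $f$ maps $A_x$ into $B_{|f|(x)}$ for every $x\in A$.
  \item\label{d3} We have $f=|f|_\Z$ if and only if $f$ maps base points to base points.
 \end{enumerate}
\end{lemma}

\begin{proof}
 Since $A_x$ is connected, $f$ maps it into a single component $B_y$, and is given there by a tuple of units of $\Z[t_1^{\pm1},\dotsc,t_r^{\pm1}]$. In a product of Laurent polynomials, the lexicographically highest terms multiply, and so do the lowest. Therefore a unit has only one term, and $f$ has on $A_x$ the form
 $$ t\ \longmapsto\ (c_1t^{a_1},\dotsc,c_lt^{a_l}) \qquad\text{with }c_j\in\{\pm1\}\text{ and }a_j\in\Z^r. $$
 Let $|f|$ send $x$ to $y$ by the monomials $(t^{a_1},\dotsc,t^{a_l})$. Then \eqref{d2} and the last two formulas in \eqref{d1} hold by construction. Substituting $u_j=c_jt^{a_j}$ in a coordinate $\pm u^b$ of $g$ gives $\pm t^{\sum b_ja_j}$. The exponent does not depend on the signs, which proves the first formula. Finally, \eqref{d3} holds because $f(1_x)=(c_1,\dotsc,c_l)$.
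\end{proof}

\section{Algebraic groups over $\F_1$}
\label{groups}

\noindent
We first show that a group law descends to $\F_1$ as soon as the rank space is a union of tori that forms a subgroup. Reductive groups will be a special case.

\begin{prop}\label{descent}
 Let $G$ be a group scheme and $\cG=(\tilde G,G,e)$ an $\F_1$-scheme. Assume that $A=\tilde G^\rk$ is a union of tori and that $e$ maps $A_\Z$ isomorphically onto a subgroup scheme $N$ of $G$. Then $\cG$ has a group law that makes it a model of $G$, and $\cG(\F_1)$ is the group of connected components of $N$. The base extension $\cG(\F_1)\to G(\Z)$ is the map $x\mapsto e(1_x)$, and the model is canonical if and only if this map is a homomorphism.
\end{prop}

\begin{proof}
 Identify $A_\Z$ with $N$. Let $m$, $\epsilon$ and $\iota$ be the multiplication, unit and inversion of $G$, and let $m_N$, $\epsilon_N$ and $\iota_N$ be their restrictions to $N$. By Lemma \ref{delete}\,\eqref{d2}, the pairs
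 $$ \mu=(|m_N|,m):\cG\times\cG\to\cG, \qquad (|\epsilon_N|,\epsilon):\ast_\Fun\to\cG, \qquad (|\iota_N|,\iota):\cG\to\cG $$
 are weak morphisms. Each group axiom is an equation between morphisms that are built from multiplication, unit, inversion and projections by composing and pairing. (Identities and maps to the terminal object count as projections.) In the second entry, these equations hold because $G$ is a group. In the first entry, they follow by applying Lemma \ref{delete}\,\eqref{d1} to the same equations for $N$. Thus $(\cG,\mu)$ is a model of $G$.

 The elements of $\cG(\F_1)$ are the points $x$ of $A$, that is, the components of $N$. By Lemma \ref{delete}\,\eqref{d2}, $|m_N|$ multiplies them as $m_N$ does. The morphism $\ast_\Mo\to A$ with image $x$ sends all units to $1$, so its base extension is $1_x$. Finally, $\mu$ is strong if and only if $m_N=|m_N|_\Z$. By Lemma \ref{delete}\,\eqref{d3}, this means that $1_x\cdot1_y=1_{xy}$ for all $x$ and $y$.
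\end{proof}

Now let $G$ be a split reductive group over $\Z$, with $T\simeq\Gm^r$, $N$ and $W$ as in the introduction. A \emph{section} is a map $s:W\to N(\Z)$ that picks an element of each coset. Choose a system $\Phi^+$ of positive roots, an ordering of $\Phi^+$, and parametrizations $x_\alpha:\Ga\to G$ of the root groups over $\Z$. For $w\in W$, put $\Phi_w=\{\alpha\in\Phi^+\mid w^{-1}\alpha\notin\Phi^+\}$ and $d_w=\#\Phi_w+\#\Phi^+$. A section $s$ defines morphisms of schemes
$$ e_w:\ T\times\A^{d_w}\longrightarrow G,\qquad (t,y,z)\ \longmapsto\ \prod_{\alpha\in\Phi_w}x_\alpha(y_\alpha)\ \cdot\ s(w)\,t\ \cdot\prod_{\alpha\in\Phi^+}x_\alpha(z_\alpha). $$
The two classical facts that we use are the following.
\begin{itemize}
 \item[(N)] The normalizer $N$ is a closed subgroup scheme of $G$, and the maps $t\mapsto s(w)t$ define an isomorphism of schemes $\coprod_WT\to N$. See \cite[Exp.\ XXII, section 3]{SGA3} or \cite[section 5.1]{Conrad14}.
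 \item[(B)] For every field $k$, each element of $G(k)$ equals $e_w(t,y,z)$ for a unique $w\in W$ and a unique $(t,y,z)\in T(k)\times k^{d_w}$. This is the Bruhat normal form of \cite{Chevalley55}; see \cite[Exp.\ XXII, 5.7.4 and 5.7.5]{SGA3} or \cite[14.4, 14.12 and 21.15]{Borel91}.
\end{itemize}

\begin{thm}\label{main}
 Let $G$ be a split reductive group and $s:W\to N(\Z)$ any section. Then there are a model $\cG$ of $G$ over $\F_1$ and an isomorphism of groups $W\simeq\cG(\F_1)$ such that the composition with base extension
 $$ \sigma:\ W\ \stackrel\sim\longrightarrow\ \cG(\F_1)\ \longrightarrow\ G(\Z) $$
 equals $s$. This model is canonical if and only if $s$ is a homomorphism.
\end{thm}

\begin{proof}
 Put $\tilde G=\coprod_{w\in W}\G^r_{m,\Mo}\times\A^{d_w}_\Mo$, and let $e:\tilde G_\Z\to G$ be $e_w$ on the summand indexed by $w$. By (B), the triple $\cG=(\tilde G,G,e)$ is an $\F_1$-scheme. By Example \ref{cell}, its rank space is the union of tori $\coprod_W\G^r_{m,\Mo}\times\{0\}$. Since $e_w(t,0,0)=s(w)t$, fact (N) says that $e$ maps $\tilde G^\rk_\Z$ isomorphically onto $N$. The group of components of $N$ is $W$, and the base point of the component $w$ goes to $s(w)$. Proposition \ref{descent} now gives all assertions.
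\end{proof}

An arbitrary section gives the first half of the Problem, and $s=\sigma'$ gives the second. This is the full statement of \cite[Thm.\ 7.9]{L09}.

\begin{rem}
 Proposition \ref{descent} also contains the existence statements of \cite[Thm.\ 7.5]{L09} on torified group schemes. They concern the special case that all of $\tilde G$ is a union of tori. If $N$ is a split extension of its group of components, precompose $e$ on each torus of minimal rank with the translation that moves the base point to the value of the splitting. The resulting model is canonical.
\end{rem}

\begin{rem}
 The model depends on $s$, even when it is canonical. For $\GL(3)$, let $s(w)$ be the permutation matrix of $w\in S_3$ and let $s'(w)=\sgn(w)s(w)$. Both sections are homomorphisms. A strong isomorphism between the two models would give an automorphism $f$ of the scheme $\GL(3)$ with $f(s'(W))=s(W)$. As the determinant is an irreducible polynomial, the unit $\det\circ f$ has the form $\pm\det^j$. It is therefore constant on $s'(W)\subset\SL(3,\Z)$, whereas $\det$ is not constant on $s(W)$. So no such isomorphism exists. The same holds after refining the cells into tori, which does not change the rank space. Thus the uniqueness clause of \cite[Thm.\ 7.5]{L09}, which plays no part in the main theorem, needs a compatibility condition on the two splittings.
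\end{rem}

\end{document}
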